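\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{{\mathbb S^n}}
\newcommand{\Sp}{{\mathbb S^n_+}}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\Div}{div}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Solutions of infinite energy]{Classification of solutions of infinite energy for the equation of Beckner's log Sobolev inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Frank, K\"onig and Tang found all nonnegative finite energy solutions of the Euler--Lagrange equation of Beckner's conformal log Sobolev inequality on $\Sph$. We drop the energy assumption and classify, in every dimension, all nonnegative distributional solutions with at most two singular points. A point counts as regular under a weak $L^2$ condition which is sharp. Solutions without singular points are optimizers, a single singular point is impossible, and the solutions with two singular points form, modulo conformal maps, one family of Delaunay type parametrized by the neck size. The main tools are a maximum principle in weak $L^2$ and a Pohozaev inequality on a half-line.
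\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main result}
For $n\ge1$ let
$$
Hu(\xi):=P.V.\int_\Sph\frac{u(\xi)-u(\eta)}{|\xi-\eta|^n}\,d\eta,\qquad C_n:=\frac4n\frac{\pi^{n/2}}{\Gamma(n/2)}.
$$
Beckner's sharp inequality \cite{Be1,Be2} says that $\int uHu\ge\frac{C_n}2\int u^2\ln u^2$ whenever $\|u\|_2^2=|\Sph|$. We are concerned with its Euler--Lagrange equation
\begin{equation}\label{eq}
Hu=C_n\,u\ln u,\qquad u\ge0 .
\end{equation}
Frank, K\"onig and Tang \cite[Theorem 1]{FKT} proved that every weak solution $u\not\equiv0$ with $u\in L^2$ and $\iint|u(\xi)-u(\eta)|^2|\xi-\eta|^{-n}<\infty$ is of the form
\begin{equation}\label{bubble}
u(\omega)=\Big(\frac{\sqrt{1-|\zeta|^2}}{1-\zeta\cdot\omega}\Big)^{n/2},\qquad\zeta\in\R^{n+1},\ |\zeta|<1 .
\end{equation}
Our aim is to find out what happens without the finiteness assumption.

Let $Z\subset\Sph$ be a finite, possibly empty, set. A \emph{solution on $\Sph\setminus Z$} is a function $0\le u\in L^1(\Sph)$ with $u\ln u\in L^1_{\rm loc}(\Sph\setminus Z)$ such that
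$$
\int_\Sph u\,H\chi=C_n\int_\Sph\chi\,u\ln u\qquad\text{for all }\chi\in C_c^\infty(\Sph\setminus Z).
$$
We call a point \emph{regular} if it has a neighborhood $N$ with
\begin{equation}\label{reg}
\lim_{\lambda\to\infty}\lambda^2\,|\{u>\lambda\}\cap N|=0,
\end{equation}
and \emph{singular} otherwise. Condition \eqref{reg} holds, in particular, if $u\in L^2(N)$.

To describe the singular solutions, put $a:=n/2$ and write $\omega=(\theta\sech t,\tanh t)$ with $t\in\R$ and $\theta\in\mathbb S^{n-1}$. Let
$$
Lv(t):=\int_\R K(s)\big(v(t)-v(t+s)\big)\,ds,\qquad K(s):=\frac{e^{-a|s|}}{1-e^{-2|s|}},
$$
and let $b(t):=b_0\sech^at$, where $\ln b_0:=a\int_\R K(1-\sech^a)$. We will see that $u=v(t)/b(t)$ solves \eqref{eq} away from the poles exactly when
\begin{equation}\label{cyl}
Lv=\tfrac1a\,v\ln v\qquad\text{in }\R .
\end{equation}
The symbol of $L$ is
$$
\ell(\xi)=\sum_{k\ge0}\frac{2\xi^2}{(a+2k)((a+2k)^2+\xi^2)} .
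$$
It increases strictly from $0$ to $\infty$ on $[0,\infty)$, and we define $\omega_0>0$ by $\ell(\omega_0)=1/a$. Finally, for a conformal map $\Phi$ with Jacobian $J_\Phi$, we write $u_\Phi:=J_\Phi^{1/2}\,u\circ\Phi$.

\begin{theorem}\label{main}
Let $n\ge1$, let $Z$ be finite, and let $u\not\equiv0$ be a solution of \eqref{eq} on $\Sph\setminus Z$ with at most two singular points. Then one of the following holds.
\begin{enumerate}
\item[(i)] There is no singular point, and $u$ is of the form \eqref{bubble}.
\item[(ii)] There are two singular points. There are a conformal map $\Phi$ of $\Sph$ and a unique $\eps\in(0,1]$ such that
$$
u_\Phi(\theta\sech t,\tanh t)=v_\eps(t)/b(t),
$$
where $v_1\equiv1$ and $v_\eps$, $\eps<1$, is the function in Theorem \ref{family}.
\end{enumerate}
Conversely, all these functions are solutions on the whole of $\Sph$.
\end{theorem}

\begin{theorem}\label{family}
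For every $\eps\in(0,1)$, equation \eqref{cyl} has exactly one periodic Lipschitz solution $v_\eps$ with $v_\eps(0)=\min v_\eps=\eps$. It is smooth and even, and $v_\eps'>0$ on $(0,T_\eps/2)$, where $T_\eps$ is its least period. The period is continuous in $\eps$, and it tends to $2\pi/\omega_0$ as $\eps\to1$ and to $\infty$ as $\eps\to0$. Moreover, $\max v_\eps$ is strictly decreasing in $\eps$, and $v_\eps(\cdot+T_\eps/2)\to b$ locally uniformly as $\eps\to0$.
\end{theorem}

By Theorem \ref{main}, the conclusion of \cite{FKT} holds for all nontrivial solutions in $L^2(\Sph)$, and even in the Lorentz spaces $L^{2,q}(\Sph)$ with $q<\infty$. This is sharp. The solutions in (ii) are comparable to the distance to their singular set raised to the power $-n/2$, so they belong to $L^{2,\infty}$ and to every $L^p$ with $p<2$.

Two finer questions are not settled here. We do not prove that $T_\eps$ is monotone, and we do not treat solutions which satisfy the equation only in a punctured ball.

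The proof has three parts. First we run the method of moving spheres, following \cite{LZ,FKT}. Our solutions cannot be used as test functions, so we replace the energy argument of \cite{FKT} by an estimate on level sets. The comparison in small caps then gives regularity, and the comparison in large caps reduces the problem to \eqref{cyl}. Second, we prove an inequality for $L$ on a half-line, which substitutes for the uniqueness theorem for ODEs. Applied to odd functions it forces periodicity, and applied to even functions it gives uniqueness for each neck size. Third, we construct the family $v_\eps$ by continuation in $\eps$.

\subsection{Background}
Stereographic projection transforms \eqref{eq} into
\begin{equation}\label{flat}
L_\Delta U=\tfrac4n\,U\ln U,
\end{equation}
where $L_\Delta$ is the logarithmic Laplacian of Chen and Weth \cite{CW}. This correspondence is worked out by Fern\'andez and Salda\~na \cite{FS}, who also derive the operator on the cylinder. Chen and Zhou \cite{CZ} classified the Dini continuous pointwise solutions of \eqref{flat} on $\R^n$ with $U/(1+|x|^n)\in L^1$. In our terms, they treat classical solutions with one exceptional point. To our knowledge this was the strongest classification available for \eqref{eq}, and distributional solutions and solutions with two singular points had not been classified.

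Equation \eqref{flat} is the endpoint $\sigma=0$ of the family $(-\Delta)^\sigma U=U^{(n+2\sigma)/(n-2\sigma)}$. For $\sigma=1$, the solutions on $\R^n\setminus\{0\}$ were classified by Caffarelli, Gidas and Spruck \cite{CGS}; see also Schoen \cite{Sc}. Frank and K\"onig \cite{FK} treated $\sigma=2$, and K\"onig \cite{Ko} all integer orders. Periodic solutions of fractional order were constructed in \cite{DPGW}. Their classification is very recent. The case $\sigma=\frac12$ is due to Jin, Liao and Xiong \cite{JLX} and to Bogo \cite{Bo}. The case $0<\sigma<1$, $n\ge2$, is a sequel to \cite{JLX} by the same authors (see \cite[Theorem B]{A}). The remaining orders $0<\sigma<n/2$ are due to Andrade, DelaTorre, K\"onig, Ratzkin, Wei and Yang \cite{A}. These theorems concern smooth solutions and do not include the endpoint, where the operator gains only a logarithm of a derivative.

We use several ideas from this literature. Deriving periodicity from a reflection symmetry is the scheme of \cite{FK,Ko}. Splitting off the leading exponential of the kernel, and continuing in the neck size by excluding even variations that vanish at the neck, both appear in \cite{A}. Unlike \cite{JLX,A}, we need no conserved Hamiltonian. Our half-line inequality is proved with the harmonic extension of Chen, Hauer and Weth \cite{CHW}. For the weight $e^{at}$, its multiplier is that of the monotonicity formulas of Cabr\'e and Sire \cite{CS} and Frank, Lenzmann and Silvestre \cite{FLS}. For the weight $\cosh at$ we construct a different one.

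\subsection{Notation}
We put $f(v):=a^{-1}v\ln v$ and note that $|\mathbb S^{n-1}|=aC_n$. The open upper hemisphere is $\Sp$, the reflection of $\xi$ in the equator is $\bar\xi$, and $\bar u(\xi):=u(\bar\xi)$. If $D$ is an open spherical cap, $\Phi_D$ is the conformal reflection in $\partial D$. For $g\ge0$ with decreasing rearrangement $g^*$ we set
$$
\|g\|_{2,\infty}:=\sup_{\lambda>0}\lambda|\{g>\lambda\}|^{1/2}=\sup_{s>0}s^{1/2}g^*(s).
$$
For $n=1$, conformal maps are M\"obius maps and $\mathbb S^0$ carries the counting measure.

\section{Preliminaries}

\subsection{Removable sets and conformal invariance}
The first lemma is in the spirit of Brezis and Lions \cite{BL}. It allows us to take $Z=\emptyset$ from now on.

\begin{lemma}\label{remove}
A solution $u$ on $\Sph\setminus Z$ is a solution on $\Sph$, and so is $u_\Phi$ for every conformal map $\Phi$ of $\Sph$.
\end{lemma}

\begin{proof}
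Let $p\in Z$, and let $\chi\ge0$ be smooth and supported near $p$. Let $\chi_r$ be the product of $\chi$ with a standard cutoff function which equals $1$ on $B_r(p)$ and vanishes outside $B_{2r}(p)$. Splitting the integral at $|\xi-\eta|=r$, we find
$$
H\chi_r=|\mathbb S^{n-1}|\ln(1/r)\,\chi_r+O(1)
$$
uniformly as $r\to0$. Also, $H\chi_r\to0$ pointwise off $p$. Hence
$$
C_n\int(\chi-\chi_r)\,u\ln u=\int uH\chi-\int uH\chi_r
$$
is bounded above, and $u\ln u$ is integrable near $p$ by Fatou's lemma. Distinguishing whether or not $u\le r^{-a}$, we get
$$
\ln(1/r)\int_{B_{2r}(p)}u\le Cr^{a}\ln(1/r)+\frac1a\int_{B_{2r}(p)}u\ln_+u\to0 .
$$
Therefore $\int uH\chi_r\to0$, and the equation holds across $p$.

The second claim follows from a change of variables and the identity $H(\chi_\Phi)=(H\chi)_\Phi+C_n\chi_\Phi\ln J_\Phi^{1/2}$ of \cite[Lemma 2]{FKT}.
\end{proof}

Condition \eqref{reg} is conformally invariant as well. On an open set where $u\in L^1(\Sph)$ is locally Lipschitz, $Hu$ is continuous, and the distributional and pointwise forms of \eqref{eq} agree.

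\subsection{The equation on the cylinder}

\begin{lemma}\label{cylinder}
Let $v>0$ be locally Lipschitz on $\R$ with $\int vb<\infty$. Then $u=v(t)/b(t)$ solves \eqref{eq} if and only if $v$ solves \eqref{cyl}.
\end{lemma}

\begin{proof}
We have $d\omega=\sech^nt\,dt\,d\theta$ and
$$
|\omega-\omega'|^2=\sech t\,\sech t'\,\big(2\cosh(t-t')-2\theta\cdot\theta'\big).
$$
Since the Poisson kernel of the ball has integral one, the mean of $(2\cosh s-2\theta_1)^{-a}$ over $\mathbb S^{n-1}$ is $K(s)$. Consequently,
\begin{equation}\label{HL}
b\,Hu=aC_n\big(L(bu)-uLb\big).
\end{equation}
The functions $b(\cdot-s)/b$ are of the form \eqref{bubble}. Inserting them into \eqref{HL} shows that $Lb/b-a^{-1}\ln b$ is constant, and this constant vanishes by the choice of $b_0$. So \eqref{HL} becomes $b(Hu-C_nu\ln u)=aC_n(Lv-f(v))$. By Lemma \ref{remove}, the poles can be ignored.
\end{proof}

\section{Maximum principles without finite energy}

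In this section we compare a solution with its reflection in the equator.

\begin{lemma}[Small norm maximum principle]\label{small}
There is a $\delta=\delta(n)>0$ with the following property. If $u$ is a solution on $\Sph$ and $\Omega:=\Sp\cap\{u>\bar u\}$ satisfies $\|u\1_\Omega\|_{2,\infty}\le\delta$, then $|\Omega|=0$.
\end{lemma}

\begin{proof}
Let $w:=u-\bar u$ and $g:=w\1_\Omega$. Then $w$ is odd under the reflection, and $Hw=F:=C_n(u\ln u-\bar u\ln\bar u)\in L^1$ in the sense of distributions.

\emph{Step 1.} We claim that, for $\lambda>0$ and $E:=\{g>\lambda\}$,
\begin{equation}\label{level}
\int_E\int_{E^c}\frac{g(\xi)-g(\eta)}{|\xi-\eta|^n}\,d\eta\,d\xi\le\int_EF .
\end{equation}
Suppose for the moment that $w$ is any smooth odd function, $g=w_+\1_\Sp$ and $F=Hw$. Where $g(\xi)>0$ we have
$$
H(w-g)(\xi)=\int_\Sp\Big[w_-(\eta)\Big(\frac1{|\xi-\eta|^n}-\frac1{|\xi-\bar\eta|^n}\Big)+\frac{w_+(\eta)}{|\xi-\bar\eta|^n}\Big]d\eta\ge0 .
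$$
With $\beta(x):=\min\{1,j(x-\lambda)_+\}$, this gives
$$
\frac12\iint\frac{(g(\xi)-g(\eta))\,(\beta(g(\xi))-\beta(g(\eta)))}{|\xi-\eta|^n}\le\int F\,\beta(g).
$$
In general, apply this to $e^{s\Delta}w$. The heat semigroup commutes with $H$ and with the reflection. Letting $s\to0$ and then $j\to\infty$, with Fatou's lemma on the left side, we obtain \eqref{level}.

\emph{Step 2.} Assume that $|\Omega|>0$. Since $g\le u\1_\Omega$, the number $A:=\|g\|_{2,\infty}$ is positive and finite. Choose $\lambda$ such that $m:=|E|$ satisfies $\lambda m^{1/2}\ge A/2$. Below, $C$ depends only on $n$.

Let $\xi\in E$, and let $B$ be the cap of measure $m$ centered at $\xi$. By the bathtub principle and $|\mathbb S^{n-1}|/n=C_n/2$,
$$
\int_{(E\cup B)^c}\frac{d\eta}{|\xi-\eta|^n}\ge\frac{C_n}2\ln\frac1m-C .
$$
By the Hardy--Littlewood rearrangement inequality,
$$
\int_{B^c}\frac{g(\eta)\,d\eta}{|\xi-\eta|^n}\le C\int_0^\infty\frac{A\,ds}{s^{1/2}(m+s)}\le C\lambda\le Cg(\xi).
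$$
The integrand in \eqref{level} is nonnegative, so we may discard $\eta\in B$. Thus the left side of \eqref{level} is at least $(\frac{C_n}2\ln\frac1m-C)\int_Eg$.

On the other hand, $F\le C_n(1+\ln u)g$ on $E$ by convexity, and
$$
\int_Eg\ln_+\frac{m^{1/2}u}\delta\le\int_0^m\frac A{s^{1/2}}\,\frac12\ln\frac ms\,ds=2Am^{1/2}\le4\int_Eg .
$$
So the right side of \eqref{level} is at most $C_n(\frac12\ln\frac1m+\ln\delta+5)\int_Eg$. The terms with $\ln\frac1m$ cancel, and we get a contradiction if $\delta$ is small.
\end{proof}

\begin{lemma}[Strong maximum principle]\label{strong}
Let $u$ be a solution which is locally Lipschitz off a finite set, and let $u\le\bar u$ on $\Sp$. Then $u\equiv\bar u$, or $u<\bar u$ a.e.\ on $\Sp$.
\end{lemma}

\begin{proof}
Suppose that $w:=\bar u-u$ vanishes at a point $\xi\in\Sp$ near which $u$ and $\bar u$ are Lipschitz. Then
$$
0=Hw(\xi)=-\int_\Sp w(\eta)\big(|\xi-\eta|^{-n}-|\xi-\bar\eta|^{-n}\big)\,d\eta ,
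$$
and so $w\equiv0$.
\end{proof}

\section{Moving spheres and reduction to one variable}

A \emph{profile} is a positive, locally Lipschitz solution $v$ of \eqref{cyl} with $\int vb<\infty$ and
\begin{equation}\label{grad}
|v'|\le av .
\end{equation}
The goal of this section is the following result.

\begin{theorem}\label{sym}
Let $u\not\equiv0$ be a solution of \eqref{eq} on $\Sph$.
\begin{enumerate}
\item[(i)] If $u$ has no singular point, it is of the form \eqref{bubble}.
\item[(ii)] It is impossible that $u$ has exactly one singular point.
\item[(iii)] If the singular points of $u$ are the two poles, then $u=v(t)/b(t)$ with a profile $v$.
\end{enumerate}
\end{theorem}

We write $\tilde u(x):=(2/(1+|x|^2))^a\,u$ for the pullback of $u$ to $\R^n$ under a stereographic projection. Caps correspond to balls, half-spaces and exteriors of balls.

\begin{lemma}\label{lip}
Near a regular point, a solution $u\not\equiv0$ is Lipschitz and positive.
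\end{lemma}

\begin{proof}
By \eqref{reg}, $\|u\1_N\|_{2,\infty}\le2^{-a}\delta$ for a sufficiently small neighborhood $N$ of the point. Let $D\subset N$ be a cap. There is a conformal map $\Psi$, composed of a dilation and a rotation, with $\Psi(\Sp)=D$ and $\sup_\Sp J_\Psi\le2^n\inf_\Sp J_\Psi$. Thus $\|u_\Psi\1_\Sp\|_{2,\infty}\le\delta$. Lemma \ref{small}, applied to $u_\Psi$, gives $u\le u_{\Phi_D}$ a.e.\ in $D$.

In $\R^n$, the reflection in the sphere with center $y=x-d\,\frac{x'-x}{|x'-x|}$ and radius $\lambda=\sqrt{d(d+|x-x'|)}$ maps $x$ to $x'$. The change of variables $(y,\lambda,x)\mapsto(x,x',d)$ is a diffeomorphism. By Fubini's theorem there is therefore a $d>0$ such that
$$
\tilde u(x)\le(1+|x-x'|/d)^a\,\tilde u(x')
$$
for a.e.\ pair $x,x'$ near the point. Hence $\tilde u$ is bounded and Lipschitz there. At a zero of $u$ we would have $Hu<0$, contrary to \eqref{eq}.
\end{proof}

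\begin{lemma}\label{caps}
Let $u$ be a solution whose singular set $\Sigma$ is finite and nonempty. Then $u\le u_{\Phi_D}$ a.e.\ in $D$ for every open cap $D$ disjoint from $\Sigma$.
\end{lemma}

\begin{proof}
By approximation we may assume that $\overline D\cap\Sigma=\emptyset$, and by conformal invariance that $D=\Sp$. Let $u_s$ be the pullback of $u$ under the conformal map $(t,\theta)\mapsto(t+s,\theta)$. The map $s\mapsto u_s$ is continuous into $L^1$. By Lemma \ref{lip}, $\sup_\Sp u_s$ is bounded for $s\ge0$ and tends to zero as $s\to\infty$. So Lemma \ref{small} gives $u_s\le\bar u_s$ on $\Sp$ for large $s$.

Let $s_0\ge0$ be minimal such that this inequality holds for all $s\ge s_0$, and suppose that $s_0>0$. Since $u_{s_0}$ is bounded on $\Sp$ but not on $\Sph$, we have $u_{s_0}\not\equiv\bar u_{s_0}$. By Lemma \ref{strong}, $u_{s_0}<\bar u_{s_0}$ a.e.\ on $\Sp$. Hence $|\Sp\cap\{u_s>\bar u_s\}|\to0$ as $s\to s_0$. Lemma \ref{small} then applies for all $s$ near $s_0$, which contradicts minimality.
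\end{proof}

\begin{proof}[Proof of Theorem \ref{sym}]
(i) By Lemma \ref{lip}, $u$ is Lipschitz on $\Sph$. It is thus a weak solution of finite energy, and \cite[Theorem 1]{FKT} applies.

(ii) Send the singular point to infinity. Lemma \ref{caps} applies to every half-space, so $\tilde u$ is a positive constant. Then $\int u=c\int_{\R^n}(1+|x|^2)^{-a}dx=\infty$, which is impossible.

(iii) Use the stereographic coordinate $x=e^t\theta$. Lemma \ref{caps} applies to the half-spaces $\{x\cdot e>\alpha\}$ with $\alpha\ge0$, so $\tilde u$ is radial and nonincreasing. Thus $v:=bu$ depends only on $t$, and $e^{-at}v=b_0\tilde u$ is nonincreasing. The same argument for $\bar u$ shows that $e^{at}v$ is nondecreasing. This is \eqref{grad}, and \eqref{cyl} follows from Lemma \ref{cylinder}.
\end{proof}

\section{Uniqueness on the half-line}

Let $\mathcal W$ be the class of locally Lipschitz functions $w$ on $\R$ such that $w$ and $w'$ grow at most polynomially.

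\begin{proposition}\label{unique}
Let $V$ be Lipschitz with $|V'|\le1$, and let $w\in\mathcal W$ solve $Lw=Vw$. Then $w\equiv0$ in each of the following cases:
\begin{enumerate}
\item[(i)] $w$ is odd and $\int_0^\infty e^{-at}w\,dt=0$;
\item[(ii)] $w$ is even, $w(0)=0$, and $V'(t)\le\tanh at$ for $t>0$.
\end{enumerate}
\end{proposition}

Both cases come from one inequality. Let $h(t)$ be either $e^{at}$ or $\cosh at$, and put $\tau:=h'/(ah)$. In both cases $\tau'=a(1-\tau^2)$, and $0<\tau\le1$ for $t>0$.

\begin{lemma}[Pohozaev inequality]\label{poho}
Let $0\not\equiv w\in\mathcal W$. Assume that $w(0)=0$ and that $w'-a\tau(0)w$ is odd. Then $g:=w/h$ satisfies
$$
-\int_0^\infty g'\,\frac{Lw}h\,dt>\frac12\int_0^\infty\tau g^2\,dt .
$$
\end{lemma}

\begin{proof}
\emph{Step 1. The extension.} For $0<\phi\le\pi/2$, let $K_\phi(s)$ be the mean of $(2\cosh s-2\theta_1\cos\phi)^{-a}$ over $\theta\in\mathbb S^{n-1}$. Put $W(t,\phi):=(K_\phi*w)(t)$. Write points of $\R^n\times\R^2$ as $X=(x,y)$ with $|x|=e^t\cos\phi$ and $|y|=e^t\sin\phi$. Then $e^{-at}K_\phi(t)$ is the mean of the Newton kernel $|X-(\theta,0)|^{-n}$ over $\theta$, so it is harmonic for $y\ne0$. This gives
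\begin{equation}\label{ext}
W_{tt}-a^2W+W_{\phi\phi}+qW_\phi=0,\qquad q:=\cot\phi-(n-1)\tan\phi .
\end{equation}
The function $W$ is smooth up to $\phi=\pi/2$, and $W_\phi=0$ there.

Let $k(\phi):=\int K_\phi$ and $\varrho(\phi):=\sin\phi\cos^{n-1}\phi$. Newton's theorem gives $n\int_0^{\pi/2}\varrho K_\phi(t)\,d\phi=e^{-a|t|}$, so $a^2\int_0^{\pi/2}\varrho k=1$. Equation \eqref{ext} for $w\equiv1$ gives $-\varrho k'=a^2\int_\phi^{\pi/2}\varrho k$. Hence, as $\phi\to0$, we have $k=O(|\ln\phi|)$ and $\phi k'=-1+O(\phi)$.

For $\phi\le\pi/4$, the quantity $2\cosh s-2\theta_1\cos\phi$ is bounded below by positive multiples of both $2\cosh s-2\theta_1$ and $s^2+\phi^2$. Therefore
$$
K_\phi\le CK,\qquad|\partial_\phi K_\phi(s)|\le C\phi\,(s^2+\phi^2)^{-1}K(s).
$$
We write $W=kw-\int K_\phi(s)(w(t)-w(t+s))\,ds$ and $W_t=K_\phi*w'$, and conclude that
\begin{equation}\label{asym}
W=kw-Lw+o(1),\qquad\phi W_\phi=-w+O(\phi),\qquad W_t=O(|\ln\phi|).
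\end{equation}
The errors are uniform in $t$ up to a polynomial factor.

The function $U:=W/h$ decays exponentially as $t\to\infty$, together with its gradient. It satisfies
$$
U_{tt}+U_{\phi\phi}+n\tau U_t+qU_\phi=0 .
$$
Since $w'-a\tau(0)w$ is odd, we also have $U_t(0,\phi)=0$.

\emph{Step 2. The identity.} For a vector field $m=(m_1,m_2)$ in the variables $(t,\phi)$, put $J:=(m\cdot\nabla U)\nabla U-\frac12|\nabla U|^2m$. The equation for $U$ gives $\Div J=-\mathcal B$, where $\mathcal B=B_{11}U_t^2+B_{12}U_tU_\phi+B_{22}U_\phi^2$ and
\begin{align*}
B_{11}&=n\tau m_1-\tfrac12\partial_tm_1+\tfrac12\partial_\phi m_2,\qquad
B_{22}=qm_2+\tfrac12\partial_tm_1-\tfrac12\partial_\phi m_2,\\
B_{12}&=qm_1+n\tau m_2-\partial_\phi m_1-\partial_tm_2 .
\end{align*}
In Step 3 we construct a bounded field on $\{t>0\}$ such that
\begin{equation}\label{field}
\begin{gathered}
\mathcal B\ge0,\qquad m_1\ge0,\qquad m_2(t,\pi/2)<0,\\
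m_1=\phi+O(\phi^3),\qquad m_2=-\tau\phi^2+O(\phi^4).
\end{gathered}
\end{equation}
Integrating over $(0,\infty)\times(\phi_0,\pi/2)$, we obtain
$$
\int_0^\infty J_2\big|_{\phi=\phi_0}dt=\iint\mathcal B+\frac12\int_{\phi_0}^{\pi/2}m_1U_\phi^2\big|_{t=0}\,d\phi+\frac12\int_0^\infty|m_2|U_t^2\big|_{\phi=\pi/2}\,dt .
$$
The first two terms on the right side are nonnegative. The last one does not depend on $\phi_0$, and we claim that it is positive. Otherwise $W(\cdot,\pi/2)=(2\cosh)^{-a}*w$ vanishes for $t>0$, and hence on $\R$ by analyticity. The Fourier transform of $\sech^a$ is a multiple of $|\Gamma(\frac{a+i\xi}2)|^2$ and has no zeros, so $w\equiv0$.

On the left side, $J_2=m_1U_tU_\phi+\frac12m_2(U_\phi^2-U_t^2)$. By \eqref{asym} and \eqref{field}, as $\phi_0\to0$,
$$
\int_0^\infty J_2\,dt=-\int_0^\infty gU_t\,dt-\frac12\int_0^\infty\tau g^2\,dt+o(1).
$$
Since $g(0)=0$, we have $\int_0^\infty gg'=0$, and so
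$$
-\int_0^\infty gU_t=\int_0^\infty g'U=-\int_0^\infty g'\,\frac{Lw}h+o(1).
$$
This proves the inequality.

\emph{Step 3. The vector field.} For $n\ge2$ we take
\begin{gather*}
m_1=(1+\nu)\sin\phi\cos\phi,\qquad m_2=-\tau\sin^2\phi,\\
\nu:=(2-a)(1-\tau^2)\,I,\qquad I:=\int_{\cos\phi}^1r^{n-3}\,dr .
\end{gather*}
We have $\partial_t\nu=-n\tau\nu$ and $\cot\phi\,\partial_\phi\nu=(2-a)(1-\tau^2)-(n-2)\nu$. Hence
\begin{gather*}
B_{11}=\tau\sin\phi\cos\phi\,(n-1+3a\nu),\qquad
B_{22}=\tau\frac{\sin^3\phi}{\cos\phi}\,(n-1-a\nu\cot^2\phi),\\
B_{12}=-2(n-1)\tau^2\sin^2\phi .
\end{gather*}
Thus $\mathcal B\ge0$ as soon as one of the two parentheses containing $\nu$ is at least $n-1$ and the other is at least $(n-1)\tau^2$.

If $2\le n\le4$, then $\nu\ge0$. Moreover, $a(2-a)\le1$ and $I\le-\ln\cos\phi\le\frac12\tan^2\phi$, so that $a\nu\cot^2\phi\le1-\tau^2$. If $n\ge5$, then $\nu\le0$. Moreover, $I\le\frac1{n-2}$ and $3a(a-2)\le(n-1)(n-2)$, so that $3a|\nu|\le(n-1)(1-\tau^2)$. In both cases $\mathcal B\ge0$ and $\nu>-1$. The other properties in \eqref{field} are immediate.

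For $n=1$ we take $m_1+im_2=h(t)^2\sin\phi\;h(t+i\phi)^{-2}$. With $D:=\cos^2\frac\phi2+\tau^2\sin^2\frac\phi2\ge\frac12$, this means
$$
m_1=D^{-2}\big(\cos^2\tfrac\phi2-\tau^2\sin^2\tfrac\phi2\big)\sin\phi,\qquad m_2=-D^{-2}\tau\sin^2\phi .
$$
Here $(\tau,q)=\nabla\ln(h(t)^2\sin\phi)$, and $h^{-2}$ is holomorphic. The Cauchy--Riemann equations give
$$
\mathcal B=\tfrac12(\tau m_1+qm_2)|\nabla U|^2=\tfrac12D^{-2}\tau(1-\tau^2)\sin\phi\,\sin^2\tfrac\phi2\,|\nabla U|^2\ge0 .
$$
So \eqref{field} holds again.
\end{proof}

\begin{proof}[Proof of Proposition \ref{unique}]
Suppose that $w\not\equiv0$. In case (ii), take $h=\cosh at$. Then
$$
-\int_0^\infty g'\,\frac{Lw}h=-\int_0^\infty Vgg'=\frac12\int_0^\infty V'g^2\le\frac12\int_0^\infty\tau g^2,
$$
which contradicts Lemma \ref{poho}.

In case (i), take $h=e^{at}$ and $\hat w(t):=\int_0^\infty e^{-as}w(t+s)\,ds$. Then $\hat w(0)=0$, and $\hat w'-a\hat w=-w$ is odd, so Lemma \ref{poho} applies to $\hat w$. With $g=\hat w/h$ we have $g'=-w/h$ and $(L\hat w/h)'=-Lw/h=Vg'$. Therefore
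$$
-\int_0^\infty g'\,\frac{L\hat w}h=\int_0^\infty Vgg'=-\frac12\int_0^\infty V'g^2\le\frac12\int_0^\infty g^2,
$$
which is again a contradiction.
\end{proof}

\section{Classification of profiles}

Let $v$ be a profile. By \eqref{grad}, $v(t+s)\ge e^{-a|s|}v(t)$. Inserting this into \eqref{cyl} gives $\ln v\le a\int K(s)(1-e^{-a|s|})\,ds$. So profiles are uniformly bounded and uniformly Lipschitz. Consequently, every sequence of profiles has a subsequence converging locally uniformly to a profile or to zero.

The difference $w$ of two profiles $p_0,p_1$ solves $Lw=Vw$, where
\begin{equation}\label{pot}
V=\int_0^1f'(p_r)\,dr,\qquad V'=\frac1a\int_0^1\frac{p_r'}{p_r}\,dr,\qquad p_r:=(1-r)p_0+rp_1 .
\end{equation}
In particular, $|V'|\le1$ by \eqref{grad}.

We put $z:=\frac a2e^{-a|\cdot|}*v$. Then $z''=a^2(z-v)$, and \eqref{grad} implies $v\le2z$. Let $L_1$ be defined like $L$, but with the kernel $K_1(s):=\sum_{k\ge1}e^{-(a+2k)|s|}$. Equation \eqref{cyl} reads
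\begin{equation}\label{split}
aL_1v+v(2-\ln v)=2z .
\end{equation}

\begin{proposition}\label{periodic}
A profile is even about every critical point of $z$. It is either periodic or a translate of $b$.
\end{proposition}

\begin{proof}
Let $w(t):=v(t_0+t)-v(t_0-t)$. Then $z'(t_0)=\frac{a^2}2\int_0^\infty e^{-at}w\,dt$. So the first claim follows from \eqref{pot} and Proposition \ref{unique}(i).

A function which is even about two different points is periodic. Hence, if $v$ is not periodic, then $z'$ has at most one zero, and $z$ has limits $z_\pm$ at $\pm\infty$. Any limit of translates of $v$ going to $\pm\infty$ has constant $z$ and therefore equals $z_\pm$. It follows that $v\to z_\pm$ and that $z_\pm\in\{0,1\}$.

Suppose that one of these limits is $1$. Since $z$ is either monotone, or even about a point and monotone on each side of it, $z-1$ does not change sign. Note that $x(2-\ln x)$ is strictly increasing on $(0,e)$ and equals $2$ at $x=1$. If $z\ge1$, then \eqref{split} rules out a global minimum of $v$ below $1$. If $z\le1$, then $v\le2<e$, and \eqref{split} rules out a global maximum above $1$. In both cases $f(v)$ does not change sign. Let $0\le\chi\in C_c^\infty(\R)$ equal $1$ near the origin, and put $\chi_R:=\chi(\cdot/R)$. Since $K$ is even with finite second moment,
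$$
\int f(v)\chi_R=\int vL\chi_R=O(1/R).
$$
Thus $v\equiv1$, a contradiction.

So $v\to0$ at $\pm\infty$. For $0<\gamma\le a/2$, the function $\chi=e^{-\gamma|t|}$ satisfies $|L\chi|\le C\chi$ with $C$ independent of $\gamma$. Testing \eqref{cyl} with it gives $\int(C+a^{-1}\ln v)\,v\chi\ge0$. The parenthesis is at most $-1$ outside a bounded interval, so letting $\gamma\to0$ shows that $v\in L^1(\R)$. Hence $v\in L^2(\R)$, that is, $v/b\in L^2(\Sph)$. By Theorem \ref{sym}(i), $v/b$ is of the form \eqref{bubble}. Since it depends only on $t$, the function $v$ is a translate of $b$.
\end{proof}

Every positive periodic Lipschitz solution $v$ of \eqref{cyl} is a profile. Indeed, the singular points of $v/b$ are the two poles, so Lemma \ref{cylinder} and Theorem \ref{sym}(iii) apply.

\begin{lemma}\label{shape}
Let $v$ be a nonconstant profile with least period $T$. Then $v$ is smooth, $\min v<1<\max v$, and $v''\le a^2v$. After a translation, $v$ is even, $v'>0$ on $(0,T/2)$, and the centers of symmetry of $v$ are exactly the points of $\frac T2\mathbb Z$.
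\end{lemma}

\begin{proof}
Suppose that $v\in H^j(\R/T\mathbb Z)$ with $j\ge1$. Its difference quotients $d$ solve $Ld=Vd$ with $V$ as in \eqref{pot}, and these $V$ are bounded in the algebra $H^j$. So $\|Ld\|_{H^j}\le C\|d\|_{H^j}$. Because $\ell(\xi)\to\infty$, this implies $\|d\|_{H^j}\le C'\|d\|_{L^2}$, and hence $v\in H^{j+1}$. Thus $v$ is smooth. Integrating \eqref{cyl} over a period gives $\int_0^Tv\ln v=0$, so $\min v<1<\max v$.

Let $M:=L_1+\frac2a-f'(v)$. Equation \eqref{cyl} and its first two derivatives give
$$
Mv=\frac{2z-v}a\ge0,\qquad Mv'=\frac2az',\qquad M(a^2v-v'')=\frac{a^2v^2-(v')^2}{av}\ge0 .
$$
At a zero $t_0$ of a smooth periodic function $y$ we have $My(t_0)=-(K_1*y)(t_0)$.

If $a^2v-v''$ were negative somewhere, then for some $\mu>0$ the function $y=a^2v-v''+\mu v$ would be nonnegative and have a zero. As $My\ge0$, this forces $y\equiv0$. Then $v''>0$ everywhere, which is absurd. Hence $v''\le a^2v$.

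Translate so that $z$ has a minimum at $0$. By Proposition \ref{periodic}, the zeros of $z'$ are the centers of symmetry of $v$. Two such centers differ by a multiple of $T/2$. So $v$ is even, the centers form the set $\frac T2\mathbb Z$, and $z'>0$ on $(0,T/2)$.

Suppose that $v'>0$ fails on $(0,T/2)$. Then for some $\mu\ge0$ the function $y=v'+\mu v$ is nonnegative on $[0,T/2]$ and has a zero $t_0$ in the interior. The $T$-periodization $K_1^T$ of $K_1$ is even and decreasing on $(0,T/2)$, because it is a positive combination of the functions $\cosh((a+2k)(T/2-s))$ there. Since $y(-s)\ge-y(s)$,
$$
(K_1*y)(t_0)\ge\int_0^{T/2}\big(K_1^T(t_0-s)-K_1^T(t_0+s)\big)\,y(s)\,ds\ge0 .
$$
This contradicts $My(t_0)\ge\frac2az'(t_0)>0$.
\end{proof}

If $v$ is an even periodic profile, then $v'\cosh at-av\sinh at$ vanishes at $0$ and is nonincreasing, by Lemma \ref{shape}. Thus
\begin{equation}\label{tanh}
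v'(t)\le a\,v(t)\tanh at\qquad\text{for }t>0 .
\end{equation}
Combining \eqref{pot}, \eqref{tanh} and Proposition \ref{unique}(ii), we obtain the following.

\begin{proposition}\label{neck}
Two even periodic profiles which agree at $0$ are equal.
\end{proposition}

\section{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{family}]
Uniqueness, smoothness and the shape of $v_\eps$ follow from Lemma \ref{shape} and Proposition \ref{neck}. Let $\mathcal I\subset(0,1)$ be the set of minima of nonconstant periodic profiles. We show that $\mathcal I$ is closed in $(0,1)$, nonempty and open.

If $\mathcal I\ni\eps_j\to\eps\in(0,1)$, a subsequence of $v_{\eps_j}$ converges to a profile with minimum $\eps$. It is neither constant nor a translate of $b$, so it is periodic by Proposition \ref{periodic}. Thus $\mathcal I$ is closed.

Let $X$ be the space of even $2\pi$-periodic $H^2$ functions. The space $Y:=\{y\in X:\ell(-i\partial)y\in X\}$, with the graph norm, is compactly embedded in $X$. For $0<y\in Y$ and $\omega>0$, put
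$$
G(y,\omega):=\ell(-i\omega\partial)y-f(y)\in X .
$$
The zeros of $G$ correspond to even periodic profiles $v(t)=y(\omega t)$. The functions $\xi^j\ell^{(j)}(\xi)$ are bounded for $j\ge1$. Hence $G$ is smooth, and $\partial_yG$ is Fredholm of index zero.

The kernel of $\partial_yG(1,\omega_0)$ is spanned by $\cos$, and $\ell'(\omega_0)\ne0$. The Crandall--Rabinowitz theorem \cite{CR} gives a continuous curve of zeros with $y=1-s\cos+o(s)$ and $\omega\to\omega_0$ as $s\to0$. Therefore $\mathcal I$ contains all $\eps<1$ close to $1$. By uniqueness, $T_\eps\to2\pi/\omega_0$ and $\max v_\eps\to1$ as $\eps\to1$.

Now let $\eps\in\mathcal I$, and write $v_\eps(t)=y(\omega t)$ with $\omega=2\pi/T_\eps$. The derivative of $(y,\omega)\mapsto(G(y,\omega),y(0))$ at this point is Fredholm of index zero. If $(\dot y,\dot\omega)$ lies in its kernel, then
$$
w(t):=\dot y(\omega t)+\frac{\dot\omega}\omega\,t\,v_\eps'(t)
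$$
solves $Lw=f'(v_\eps)w$. Here we used that $L(tv_\eps')-tLv_\eps'$ is obtained from $v_\eps$ by the Fourier multiplier $\xi\ell'(\xi)$. The function $w$ is even, belongs to $\mathcal W$ and vanishes at $0$. By \eqref{grad}, \eqref{tanh} and Proposition \ref{unique}(ii), $w\equiv0$. Since $tv_\eps'$ is unbounded, $\dot\omega=0$, and then $\dot y=0$.

The implicit function theorem now yields even periodic profiles whose value at $0$ is any given number close to $\eps$. This value is less than $1$, so it is the minimum by Lemma \ref{shape}. Thus $\mathcal I$ is open, and $\mathcal I=(0,1)$. Functions close to $y$ cannot have a period $2\pi/j$ with $j\ge2$. Hence $T_\eps$ and $\max v_\eps$ depend continuously on $\eps$.

By Proposition \ref{neck}, applied at the maximum point, $\eps\mapsto\max v_\eps$ is injective. Being continuous, larger than $1$, and tending to $1$ as $\eps\to1$, it is strictly decreasing. From \eqref{grad} and $\max v_\eps>1$ we get $T_\eps\ge\frac2a\ln\frac1\eps$. Any limit of $v_\eps(\cdot+T_\eps/2)$ as $\eps\to0$ is therefore an even profile which is nonincreasing on $(0,\infty)$ and larger than $1$ at $0$. It is not periodic, so it equals $b$ by Proposition \ref{periodic}.
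\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{remove}, $u$ is a solution on $\Sph$. By Theorem \ref{sym}, either (i) holds or there are exactly two singular points. In the latter case, let $\Phi$ map the poles to these points. Then $u_\Phi=v/b$ with a profile $v$. This profile is not a translate of $b$, because $u$ is unbounded. By Proposition \ref{periodic}, Lemma \ref{shape} and Theorem \ref{family}, $v$ is a translate of $v_\eps$ with $\eps=\min v\in(0,1]$. Translations in $t$ are conformal, so the translation can be absorbed into $\Phi$.

A conformal map preserving the pair of poles is an isometry of the cylinder $\R\times\mathbb S^{n-1}$, and it acts on $bu_\Phi$ by composition. Thus $\eps$ does not depend on the choice of $\Phi$. The converse assertion follows from Lemmas \ref{remove} and \ref{cylinder}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A} J.~H. Andrade, A. DelaTorre, T. K\"onig, J. Ratzkin, J. Wei, H. Yang, \textit{Classification of Delaunay-type solutions to higher-order fractional Yamabe equations}. Preprint (2026), arXiv:2612.27151.

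\bibitem{Be1} W. Beckner, \textit{Sobolev inequalities, the Poisson semigroup, and analysis on the sphere $\Sph$}. Proc. Nat. Acad. Sci. U.S.A. \textbf{89} (1992), 4816--4819.

\bibitem{Be2} W. Beckner, \textit{Logarithmic Sobolev inequalities and the existence of singular integrals}. Forum Math. \textbf{9} (1997), 303--323.

\bibitem{Bo} F.~G. Bogo, \textit{Global classification of the flat singular Escobar--Yamabe equation}. Preprint (2026), arXiv:2611.11400.

\bibitem{BL} H. Brezis, P.-L. Lions, \textit{A note on isolated singularities for linear elliptic equations}. Adv. in Math. Suppl. Stud. \textbf{7A} (1981), 263--266.

\bibitem{CS} X. Cabr\'e, Y. Sire, \textit{Nonlinear equations for fractional Laplacians, I}. Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{31} (2014), 23--53.

\bibitem{CGS} L. Caffarelli, B. Gidas, J. Spruck, \textit{Asymptotic symmetry and local behavior of semilinear elliptic equations with critical Sobolev growth}. Comm. Pure Appl. Math. \textbf{42} (1989), 271--297.

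\bibitem{CHW} H. Chen, D. Hauer, T. Weth, \textit{An extension problem for the logarithmic Laplacian}. arXiv:2312.15689.

\bibitem{CW} H. Chen, T. Weth, \textit{The Dirichlet problem for the logarithmic Laplacian}. Comm. Partial Differential Equations \textbf{44} (2019), 1100--1139.

\bibitem{CZ} H. Chen, F. Zhou, \textit{On positive solutions of critical semilinear equations involving the logarithmic Laplacian}. arXiv:2409.04797.

\bibitem{CR} M.~G. Crandall, P.~H. Rabinowitz, \textit{Bifurcation from simple eigenvalues}. J. Funct. Anal. \textbf{8} (1971), 321--340.

\bibitem{DPGW} A. DelaTorre, M. del Pino, M.~d.~M. Gonz\'alez, J. Wei, \textit{Delaunay-type singular solutions for the fractional Yamabe problem}. Math. Ann. \textbf{369} (2017), 597--626.

\bibitem{FS} J.~C. Fern\'andez, A. Salda\~na, \textit{The conformal logarithmic Laplacian on the sphere: Yamabe-type problems and Sobolev spaces}. arXiv:2507.21779.

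\bibitem{FK} R.~L. Frank, T. K\"onig, \textit{Classification of positive singular solutions to a nonlinear biharmonic equation with critical exponent}. Anal. PDE \textbf{12} (2019), 1101--1113.

\bibitem{FKT} R.~L. Frank, T. K\"onig, H. Tang, \textit{Classification of solutions of an equation related to a conformal log Sobolev inequality}. Adv. Math. \textbf{375} (2020), 107395; arXiv:2003.08135.

\bibitem{FLS} R.~L. Frank, E. Lenzmann, L. Silvestre, \textit{Uniqueness of radial solutions for the fractional Laplacian}. Comm. Pure Appl. Math. \textbf{69} (2016), 1671--1726.

\bibitem{JLX} T. Jin, Y. Liao, J. Xiong, \textit{Classification and asymptotics for the boundary Yamabe equation with an isolated singularity}. Preprint (2026), arXiv:2611.07636.

\bibitem{Ko} T. K\"onig, \textit{Classification and non-degeneracy of Delaunay-type solutions to the polyharmonic Yamabe equation}. Preprint (2026), arXiv:2612.02331.

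\bibitem{LZ} Y.~Y. Li, M. Zhu, \textit{Uniqueness theorems through the method of moving spheres}. Duke Math. J. \textbf{80} (1995), 383--417.

\bibitem{Sc} R. Schoen, \textit{Variational theory for the total scalar curvature functional for Riemannian metrics and related topics}. Lecture Notes in Math. \textbf{1365}, Springer, 1989, 120--154.

\end{thebibliography}
\end{document}
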